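# Optimal depth scaling of functional matrix product state simulation of continuous variable circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the entanglement of a linear optical circuit with non-Gaussian inputs, from above and below, by the classical splitting ratios of the circuit. For $m$ modes and $\ell$ layers of random beam splitters, this yields a functional matrix product state (FMPS) algorithm that computes the output state to error $\varepsilon$ in time $e^{O(\sqrt\ell)}\,\mathrm{poly}(m/\varepsilon)$. It allows non-uniform loss and any product input with bounded sixth moments of the photon number. Simulation is thus polynomial up to depth $\log^2m$, and for every non-Gaussian input this depth is optimal for FMPS. We also obtain polynomial time for all beam splitter circuits of logarithmic depth, and for homodyne sampling of logarithmic-depth Gaussian circuits with unbounded squeezing.

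## I. Introduction

Continuous variable (CV) quantum computing relies on non-Gaussian states such as cat and Gottesman–Kitaev–Preskill (GKP) states [1]. These are also the main obstacle to classical simulation. Methods that expand the state in Gaussians or in Fock states, without using the geometry of the circuit, have costs exponential in the number of non-Gaussian inputs [2–4].

Michelsen, Marqversen and Kastoryano [5] introduced the FMPS method to exploit this geometry. Its cost is sub-exponential in the number of modes provided the bond dimension stays bounded. They observed this numerically for random cascades and three-layer random circuits, and they describe the dependence on depth as exponential. They do not prove a bound on the bond dimension or on the accumulated error.

Rigorous results exist for special inputs. For single photons at logarithmic depth, matrix product states give quasi-polynomial time [6]. Photon counting at logarithmic depth can be sampled in polynomial time for Gaussian and single-photon inputs [7–9]. With constant loss, the same inputs can be treated in globally Haar-random interferometers [10].

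In random local circuits light spreads diffusively [11], and Ref. [8] uses this to reach larger depths when the sources are far apart. With a source in every mode, discarding small amplitudes leaves a band of width $\sqrt{\ell\log m}$, which is $O(\log m)$ only at logarithmic depth. Shou et al. [12] showed that the mean Rényi-2 entropy of squeezed vacua in such circuits grows as $\sqrt\ell$. A small Rényi-2 entropy, however, does not guarantee an efficient matrix product approximation [13].

In this work, we determine how the FMPS cost scales with depth for general non-Gaussian inputs. Table I lists the results. The first two rows are optimal for FMPS. To our knowledge, no polynomial-time guarantee was known for general inputs in any row.

| Circuit | Photon number of the inputs | Time, up to $\mathrm{poly}(m/\varepsilon)$ |
|---|---|---|
| $\ell$ layers of random beam splitters, any loss | bounded moment of order $>5$ | $e^{O(\sqrt\ell)}$ |
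| $\ell$ layers of arbitrary beam splitters, any loss | bounded moment of order $>1$ | $e^{O(\ell)}$ |
| $k$ cascades of arbitrary beam splitters | exponential tail | $e^{O(k)}$ |
| $\ell$ Gaussian layers, any squeezing, homodyne sampling | exponential tail | $e^{O(\ell)}$ |

*Table I. Simulation costs proved in Sec. V.*

Specifically, we first prove an entanglement bound that holds for every interferometer. We then turn it into an algorithm with a global error guarantee, include measurements and loss, and evaluate the cost for each family of circuits. The longer proofs are in the appendices.

## II. The functional matrix product state decomposition

We consider pure product inputs $\psi_1\otimes\dots\otimes\psi_m$, specified by their Fock amplitudes, with

$$\langle\psi_i|(1+\hat n)^\nu|\psi_i\rangle\le B \tag{1}$$

for some $\nu>1$. Fock, cat, squeezed, finite-energy GKP and cubic phase states satisfy this for every $\nu$. We fix an exponent

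$$0<\gamma<\frac{\nu-1}{2(\nu+1)}. \tag{2}$$

The constant $C$, which may change from line to line, depends only on these fixed parameters.

A passive network is an isometry $V:\mathbb C^m\to\mathbb C^M$, where the $M-m$ additional modes start in the vacuum. It acts on states by the map $\Gamma(V)$ that substitutes $a_i^\dagger\mapsto\sum_jV_{ji}a_j^\dagger$. An FMPS of bond dimension $r$ [5] is a wave function

$$f(\mathbf q)=\sum_{\alpha_1,\dots,\alpha_{M-1}=1}^{r}\varphi_1(q_1;\alpha_1)\,\varphi_2(\alpha_1;q_2;\alpha_2)\cdots\varphi_M(\alpha_{M-1};q_M).$$

### A. Entanglement across a cut

Divide the output modes into sets $L$ and $R$, and define

$$c_i=\sum_{j\in L}|V_{ji}|^2,\qquad w_i=\min(c_i,1-c_i).$$

Thus $w_i$ is the smaller of the two fractions into which the cut divides a classical beam sent into input $i$. For a state $\Psi$ with Schmidt coefficients $s_j$, write

$$\|\Psi\|_*=\sum_js_j,\qquad S_{1/2}=2\log\|\Psi\|_*,\qquad S_2=-\log\sum_js_j^4.$$

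**Theorem 1.** *For every passive network, every cut and all inputs satisfying (1),*

$$\frac12\sum_i g(\psi_i)\,w_i\;\le\;S_2\;\le\;S_{1/2}\;\le\;C\sum_iw_i^{\gamma}. \tag{3}$$

*Here $g(\psi)\ge0$ depends only on $\psi$, and $g(\psi)>0$ whenever $\psi$ is not Gaussian.*

The middle inequality is the monotonicity of Rényi entropies. The outer two are proved in Appendices A and B.

A state of Schmidt rank $r$ has fidelity $F\le\sum_{j\le r}s_j^2\le(re^{-S_2})^{1/2}$ with $\Psi$. Every FMPS of fidelity $F$ therefore has

$$r\ge F^2e^{S_2}. \tag{4}$$

### B. Discretisation

We expand the functions $\varphi_j$ in Hermite functions, so no grid or bounding box is needed. Project each input onto $1+\hat n\le n_*=8mB/\varepsilon^2$ and renormalise. By Markov's inequality, the state moves by at most $(2mB/n_*)^{1/2}=\varepsilon/2$. The projection cannot increase the mean of an increasing function of $\hat n$, so (1) still holds.

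The state now contains at most $N=\lceil mn_*\rceil$ photons, and passive gates conserve this number. Replace each two-mode gate by the unitary on $\mathbb C^{N+1}\otimes\mathbb C^{N+1}$ that agrees with it on sectors of at most $N$ photons and is the identity elsewhere. This leaves the evolution unchanged and makes the local dimension $d=N+1$ polynomial.

### C. Accuracy

A bound on $S_{1/2}$ implies that a good matrix product approximation exists [14], but we must also compute one. The usual algorithm [15] discards small Schmidt coefficients after each gate, a discontinuous operation that can amplify earlier errors. We instead use soft thresholding, $s_j\mapsto\max(s_j-\tau,0)$. Its use as a non-expansive tensor truncation is due to Bachmayr and Schneider [16], and it was applied to time evolution in Ref. [17].

**Lemma 2.** *Let $\Psi_t$ be the state after $t$ of $G$ nearest-neighbour gates, applied to a product state on $M$ sites of dimension $d$. Suppose $\|\Psi_t\|_*\le\Lambda$ across the bond of gate $t$, for every $t$. Soft thresholding that bond after each gate, with $\tau=\varepsilon^2/(G^2\Lambda)$, returns $\Psi_G$ to norm error $\varepsilon$. The bond dimension never exceeds $\tau^{-2}$ after thresholding.*

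*Proof.* View vectors as matrices across the bond. Soft thresholding $\mathcal S$ is the identity minus the nearest-point projection onto the convex set of matrices with operator norm at most $\tau$. It is therefore non-expansive in the Hilbert space norm.

The computed vectors are $\tilde\Psi_t=\mathcal S(U_t\tilde\Psi_{t-1})$, where $U_t$ is gate $t$. Hence

$$\|\tilde\Psi_t-\Psi_t\|\le\|\tilde\Psi_{t-1}-\Psi_{t-1}\|+\|\mathcal S(\Psi_t)-\Psi_t\|.$$

The last term is $(\sum_j\min(s_j,\tau)^2)^{1/2}\le\sqrt{\tau\Lambda}=\varepsilon/G$, and summing over $t$ gives the error bound.

Since $\|\tilde\Psi_t\|\le1$, at most $\tau^{-2}$ coefficients survive. In canonical form, thresholding changes only the matrix on one bond, so no other bond grows. ∎

### D. Scaling

For a circuit of $G$ nearest-neighbour passive gates, let $\mathcal W$ be the maximum of $\sum_iw_i^\gamma$ over all cuts of the chain and all intermediate times. It is computed in polynomial time from the matrices $V$. We count arithmetic operations, with singular value decompositions at their usual cubic cost.

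**Theorem 3.** *For inputs satisfying (1), an FMPS within norm $\varepsilon$ of the output can be computed in time $e^{O(\mathcal W)}\mathrm{poly}(M,G,1/\varepsilon)$. Its bond dimension is at most $16\,G^4\varepsilon^{-4}e^{C\mathcal W}$.*

*Proof.* Discretise as in Sec. II B. Theorem 1 gives $\Lambda^2=e^{C\mathcal W}$, and we apply Lemma 2 with error $\varepsilon/2$. Each step is polynomial in $M$, $d$ and the bond dimension. ∎

## III. Useful operators and measurements

Displacements can be moved through passive gates to the output, where they act on single modes. Squeezing and cubic phase gates at the input are absorbed into $\psi_i$, and at the output they do not change the bond dimension. Squeezing inside the circuit is treated in Sec. V D.

After normalisation, the computed FMPS is within trace distance $\varepsilon$ of the exact state. The outcomes of any measurement protocol are then correct to total variation distance $\varepsilon$.

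Photon number, homodyne and heterodyne measurements are sampled one mode at a time, by contracting the network to a $d\times d$ density matrix. The outcome law is either finite or a polynomial times a Gaussian. Conditioning on an outcome does not increase any bond dimension, so the order and the settings may be adaptive.

## IV. Noise

Reference [5] commutes uniform photon loss to the end of the circuit. We allow a different prescribed transmission for each mode and each time.

Each loss event is a beam splitter with a fresh vacuum mode. We assign that mode to the site where the loss occurs and list the modes site by site. Every gate can then be implemented with swaps inside at most two adjacent sites, at polynomial overhead. At every moment, each cut has the following property.

**(P)** For some $j$, all modes of sites below $j$ are in $L$, and all modes of sites above $j+1$ are in $R$.

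We write $x_i$ for the distance of input $i$ from $\{j,j+1\}$. The loss modes are traced out at the end. They add no terms to (3), because that sum runs only over the $m$ columns of $V$.

## V. Examples

We call gates *random* if they are independent and either all Haar distributed in $U(2)$ or all real rotations by a uniform angle. The second ensemble is the benchmark of Ref. [5].

### A. Two modes

A single photon on a weakly reflecting beam splitter has Schmidt coefficients $\sqrt w$ and $\sqrt{1-w}$. Hence $S_2\sim2w$ and $S_{1/2}\sim2\sqrt w$ as $w\to0$. The exponent on the left of (3) is therefore optimal. The exponent on the right cannot exceed $1/2$, and (2) approaches this value as $\nu\to\infty$.

### B. Cascading beam splitters

A cascade applies gates to the pairs $(1,2),(2,3),\dots,(m-1,m)$ in turn. In one random cascade, light moves at most one site to the left. On average, a fraction at most $2^{-x}$ travels $x$ or more sites to the right.

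By Markov's inequality and a union bound, with probability $1-\delta$ we have $w_i\le2^{-x_i}mMG/\delta$ for all inputs, cuts and times. Thus $\mathcal W=O(\log(m/\delta))$, and Theorem 3 gives polynomial time, with or without loss.

Arbitrary angles and several cascades can be handled if the inputs have exponential tails,

$$\langle\psi_i|e^{t_0\hat n}|\psi_i\rangle\le B\quad\text{for some fixed }t_0>0. \tag{5}$$

Fock, cat, squeezed and finite-energy GKP states satisfy (5).

**Theorem 4.** *Assume (5). A passive nearest-neighbour circuit on $m$ modes, with at most $k$ gates on each bond, can be simulated to norm error $\varepsilon$ in time $e^{O(k)}\mathrm{poly}(m/\varepsilon)$.*

*Proof.* A gate across a cut raises the rank of each off-diagonal block of $V$ by at most one. Other gates preserve these ranks. Lemma 8 in Appendix A then gives $\log\Lambda=O(k)$. The discretisation preserves (5), so Lemma 2 applies. ∎

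### C. Wide circuits

In a brick wall circuit of depth $\ell$, layer $t$ couples the pairs $(j,j+1)$ with $j\equiv t\pmod 2$. Loss may occur before and after each layer.

**Theorem 5.** *Consider brick wall circuits of passive gates, with inputs satisfying (1).*

*(a) Every such circuit, with any loss, can be simulated to error $\varepsilon$ in time $e^{O(\ell)}\mathrm{poly}(m/\varepsilon)$.*

*(b) If $\nu>5$ and the gates are random, then with probability at least $1-\delta$ the time is $e^{O(\sqrt\ell)}\mathrm{poly}(m/(\varepsilon\delta))$, again with any loss.*

*(c) Let all inputs equal one non-Gaussian state, let $g=g(\psi)$, and suppose there is no loss and $m\ge12\ell$. For random gates, with probability $1-e^{-\Omega(m/\ell)}$ every FMPS of fidelity $F$ has*

$$r\ge F^2e^{g\sqrt\ell/64}.$$

*For suitably chosen gates, $r\ge F^2e^{g(\ell-3)/4}$.*

*Proof.* (a) By (P), $w_i=0$ whenever $x_i>\ell$. Hence $\mathcal W\le2\ell+2$, and Theorem 3 applies.

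(b) Since $\nu>5$, we can choose $\gamma>1/3$ in (2). Appendix C shows that, with probability $1-\delta$,

$$\mathcal W\le C\big(\sqrt\ell+\log(m\ell/\delta)\big). \tag{6}$$

(c) Appendix C also shows that, with the stated probability, some cut has $\sum_iw_i\ge\sqrt\ell/32$. Combine this with (3) and (4).

For the last claim, put $k=\lfloor\ell/2\rfloor-1$ and apply balanced beam splitters to $k$ adjacent pairs. Odd–even transposition sorting then uses $2k$ layers of swaps to send the two outputs of each pair to opposite sides of a cut. This gives $\sum_iw_i=k\ge(\ell-3)/2$. ∎

In (b) only the running time is random. The algorithm computes $\mathcal W$ first, so its error bound holds for every circuit.

### D. Wide circuits with squeezing

Squeezing inside a circuit can make the energy arbitrarily large. For homodyne detection, we can remove it with a Gram–Schmidt form of the Iwasawa decomposition [18].

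**Theorem 6.** *Assume (5). Apply $\ell$ layers of arbitrary nearest-neighbour Gaussian unitaries, and measure a prescribed quadrature of each mode. The outcomes can be sampled to total variation distance $\varepsilon$ with $e^{O(\ell)}\mathrm{poly}(m/\varepsilon)$ operations, independently of the squeezing in the gates.*

*Proof.* Write $a^\dagger(v)=\sum_iv_ia_i^\dagger$, with adjoint $a(v)$. In the Heisenberg picture, the measured operators are $a(v_j)+a^\dagger(v_j)$ plus constants. The $v_j$ are linearly independent over $\mathbb R$, and $v_j$ is supported on inputs $i\le j+\ell$.

These operators commute, so every $\langle v_j,v_k\rangle$ is real. Gram–Schmidt orthogonalisation in the order $j=1,\dots,m$ therefore has real coefficients. It yields an orthonormal basis $f_j$ with the same support bound.

Let $U$ be the unitary with rows $f_j^\dagger$. The required outcomes are a known real affine function of the position outcomes after the passive network $U$.

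We have $U_{ji}=0$ for $i>j+\ell$. Following Ref. [19], clear the rows in order. Row $j$ is cleared by rotations on the column pairs $(j+\ell-1,j+\ell),\dots,(j,j+1)$, omitting those outside the chain. These rotations leave earlier rows unchanged and preserve the support bound of later rows.

This writes $U$ as a circuit with at most $\ell$ gates on each bond, and Theorem 4 applies. ∎

## VI. Conclusion

The splitting ratios of an interferometer control the FMPS cost for general non-Gaussian product inputs. Polynomial bond dimension persists up to depth $\Theta(\log m)$ for worst-case beam splitters and up to depth $\Theta(\log^2m)$ for random ones. In both ranges the state can be computed in polynomial time, also with non-uniform loss.

The lower bounds concern matrix product states in the order of the chain, and they do not exclude other classical algorithms. We have not optimised the polynomials, and non-Gaussian gates in the interior of the circuit are not covered.

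## References

1. D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A **64**, 012310 (2001).
2. J. E. Bourassa et al., PRX Quantum **2**, 040315 (2021).
3. U. Chabaud, G. Ferrini, F. Grosshans and D. Markham, Phys. Rev. Research **3**, 033018 (2021).
4. V. Upreti, N. Quesada and U. Chabaud, arXiv:2604.18720.
5. A. B. Michelsen, F. K. Marqversen and M. Kastoryano, arXiv:2504.05860.
6. R. García-Patrón, J. J. Renema and V. Shchesnovich, Quantum **3**, 169 (2019).
7. H. Qi, D. Cifuentes, K. Brádler, R. Israel, T. Kalajdzievski and N. Quesada, arXiv:2009.11824.
8. C. Oh, Y. Lim, B. Fefferman and L. Jiang, Phys. Rev. Lett. **128**, 190501 (2022).
9. S. Novák and R. García-Patrón, arXiv:2412.18664.
10. Y. Lim, arXiv:2611.01434.
11. B. Zhang and Q. Zhuang, npj Quantum Inf. **7**, 33 (2021).
12. L. Shou, J. T. Iosue, Y.-X. Wang, V. Galitski and A. V. Gorshkov, arXiv:2604.14277.
13. N. Schuch, M. M. Wolf, F. Verstraete and J. I. Cirac, Phys. Rev. Lett. **100**, 030504 (2008).
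14. F. Verstraete and J. I. Cirac, Phys. Rev. B **73**, 094423 (2006).
15. G. Vidal, Phys. Rev. Lett. **91**, 147902 (2003).
16. M. Bachmayr and R. Schneider, arXiv:1501.07714.
17. M. Bachmayr, M. Dolbeault and P. Sachsenmaier, arXiv:2507.15848.
18. Arvind, B. Dutta, N. Mukunda and R. Simon, Pramana **45**, 471 (1995).
19. M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).
20. K. Ball, *Volumes of sections of cubes and related problems*, Lecture Notes in Math. **1376**, 251 (1989).
21. F. Barthe, Invent. Math. **134**, 335 (1998).
22. E. H. Lieb, J. Math. Phys. **31**, 594 (1990).
23. G. De Palma and D. Trevisan, arXiv:2105.05627.
24. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chap. VIII.
25. G. Barraquand and I. Corwin, Probab. Theory Relat. Fields **167**, 1057 (2017).

## Appendix A: Upper bound on the entanglement

We write the output as an integral of product vectors. Since $\|\cdot\|_*$ is the trace norm, it is at most the integral of their norms.

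Let $a^\dagger(x)=\sum_ix_ia_i^\dagger$, with adjoint $a(x)$, and let $D(x)=e^{a^\dagger(x)-a(x)}$. The substitution $\Gamma(T)$ is defined for any matrix $T$, and is a contraction if $T$ is. We use

$$e^{a^\dagger(x)}=e^{|x|^2/2}D(x)e^{a(x)},\qquad e^{a(x)}\Gamma(T)=\Gamma(T)e^{a(T^\dagger x)}, \tag{A1}$$

and $\Gamma(V)D(x)=D(Vx)\Gamma(V)$. Displacements are products of single-mode unitaries, so they do not affect $\|\cdot\|_*$.

We also use the Hubbard–Stratonovich identity

$$\Gamma(T+XY)=\mathbb E_z\,e^{a^\dagger(Xz)}\,\Gamma(T)\,e^{a(Y^\dagger z)}, \tag{A2}$$

where $z$ is a standard complex Gaussian vector. Paired with a coherent state, (A2) is the reproducing property of the Gaussian measure for Bargmann functions. The estimates below show that the integrals converge absolutely in norm.

Divide the inputs into sets $I$ and $J$. Write $V=V_0+V_\times$, where $V_0$ contains the blocks $I\to L$ and $J\to R$, and $V_\times$ contains the other two. Put

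$$W=V_\times^\dagger V_\times,\qquad A=V_0^\dagger V_\times.$$

With respect to $I|J$, the matrix $W$ is block diagonal and $A$ is off-diagonal. The relation $V^\dagger V=1$ gives $V_0^\dagger V_0+W=1$ and $A^\dagger=-A$. In particular, $0\le W\le1$ and $A^\dagger A\le W$.

**Lemma 7.** *Let $\Phi=\Phi_I\otimes\Phi_J$ be a unit vector and $K\ge1$ a diagonal matrix such that*

$$\|e^{a(y)}\Phi\|^2\le e^{\langle y,Ky\rangle}\quad\text{for all }y. \tag{A3}$$

*Then, for $0<\beta<1$,*

$$\log\|\Gamma(V)\Phi\|_*\le C_\beta\operatorname{Tr}(KW^{\beta/2}).$$

*Proof.* The Gaussian integral (A2) is useful only in directions that are weakly coupled across the cut. We first remove the other directions by a coherent state expansion.

*Step 1: choice of directions.* Fix $0<\eta<1$. Obtain $\Sigma$ from $\max(W^{1/2},\eta)$ by rounding each eigenvalue up to the nearest $2^{-s}$ with integer $s\ge0$. Let $\Pi_s$ be the spectral projectors of $\Sigma$.

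Operator monotonicity of the square root gives $|A|\le W^{1/2}\le\Sigma$. Hence $A'=\Sigma^{-1/2}A\Sigma^{-1/2}$ is an anti-Hermitian contraction, and $\|1+A'\|^2\le2$.

Put $\theta=(1-\beta)/2$ and

$$\tilde K=Z_\theta\sum_s2^{\theta s}\,\Pi_sK\Pi_s,\qquad Z_\theta=\sum_{s\ge0}2^{-\theta s}.$$

Cauchy–Schwarz, applied to $K^{1/2}y=\sum_sK^{1/2}\Pi_sy$, gives $\tilde K\ge K\ge1$. The matrices $\tilde K$ and $\Sigma$ commute and are block diagonal.

Let $\mathcal E$ be the spectral subspace on which $\tilde K\Sigma>1/3$. Let $k=\dim\mathcal E$, and let $\Pi$ project onto $\mathcal E^\perp$. Then $\Pi$ is block diagonal and commutes with $\tilde K$ and $\Sigma$.

*Step 2: product decomposition.* The operator $\Gamma(\Pi)$ projects the modes of $\mathcal E$ onto the vacuum. Completeness of their coherent states gives

$$\Phi=\int_{\mathcal E}\frac{d\zeta}{\pi^k}\,e^{-|\zeta|^2/2}D(\zeta)\Gamma(\Pi)e^{a(\zeta)}\Phi.$$

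Apply $\Gamma(V)$, and use (A2) with $T=V_0\Pi$, $X=V_\times\Sigma^{-1/2}\Pi$ and $Y=\Sigma^{1/2}\Pi$. Since $T+XY=V\Pi$,

$$\Gamma(V)\Phi=\mathbb E_z\int_{\mathcal E}\frac{d\zeta}{\pi^k}\,e^{-|\zeta|^2/2}D(V\zeta)\,e^{a^\dagger(Xz)}\Gamma(V_0\Pi)\,e^{a(Yz+\zeta)}\Phi.$$

Each integrand is a product vector across $L|R$. By (A1) and $\|V_0\|\le1$,

$$\|\Gamma(V)\Phi\|_*\le\mathbb E_z\,e^{|Xz|^2/2}\,\mathcal I(y), \tag{A4}$$

where

$$y=\Pi V_0^\dagger Xz+Yz=\Pi\Sigma^{1/2}(1+A')\Pi z,$$

$$\mathcal I(y)=\int_{\mathcal E}\frac{d\zeta}{\pi^k}\,e^{-|\zeta|^2/2}\,\|\Gamma(\Pi)e^{a(\zeta+y)}\Phi\|.$$

*Step 3: the integral over $\zeta$.* Let $H=(2\tilde K)^{-1}$ on $\mathcal E$, so that $H\le1/2$. Split the Gaussian weight using $1=H(1+H)^{-1}+(1+H)^{-1}$. Cauchy–Schwarz gives

$$\mathcal I(y)^2\le\det\!\big(H^{-1}(1+H)^2\big)\;\mathbb E_\zeta\|\Gamma(\Pi)e^{a(\zeta)}e^{a(y)}\Phi\|^2,$$

where $\zeta$ is now Gaussian on $\mathcal E$ with covariance $1+H$.

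This expectation equals $\mathbb E_u\|e^{a(u)}e^{a(y)}\Phi\|^2$, with $u$ Gaussian on $\mathcal E$ of covariance $H$. Indeed, in the Fock basis of the eigenmodes of $H$, both expressions weight the squared amplitudes of $e^{a(y)}\Phi$ by $\prod_j(1+H_{jj})^{n_j}$.

Since $u\in\mathcal E$ and $y\in\mathcal E^\perp$, (A3) bounds the expectation by

$$e^{\langle y,\tilde Ky\rangle}\,\mathbb E_ue^{\langle u,\tilde Ku\rangle}=2^ke^{\langle y,\tilde Ky\rangle}.$$

Therefore $\mathcal I(y)^2\le\det(9\tilde K|_{\mathcal E})\,e^{\langle y,\tilde Ky\rangle}$.

*Step 4: the integral over $z$.* From $W\le\Sigma^2$ we get $X^\dagger X\le\Sigma\Pi$. Thus $|Xz|^2+\langle y,\tilde Ky\rangle\le\langle z,Qz\rangle$, with

$$Q=\Pi\big[\Sigma+(1+A')^\dagger\tilde K\Sigma\Pi(1+A')\big]\Pi.$$

On $\mathcal E^\perp$ we have $\Sigma\le\tilde K\Sigma\le1/3$. Hence $Q\le1$ and $\operatorname{Tr}Q\le3\operatorname{Tr}(\tilde K\Sigma\Pi)$. It follows that

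$$\mathbb E_ze^{\langle z,Qz\rangle/2}=\det(1-Q/2)^{-1}\le e^{\operatorname{Tr}Q}.$$

In terms of the joint eigenvalues $(\kappa,\sigma)$ of $(\tilde K,\Sigma)$, (A4) becomes

$$\log\|\Gamma(V)\Phi\|_*\le3\sum_{\kappa\sigma\le1/3}\kappa\sigma+\frac12\sum_{\kappa\sigma>1/3}\log(9\kappa).$$

In the second sum, $\log(9\kappa)\le9\kappa\sigma+3\kappa\sigma\log(1/\sigma)$. Since $\sigma\le1$, every term of either sum is at most $C_\theta\kappa\sigma^{1-\theta}$. Finally,

$$\operatorname{Tr}(\tilde K\Sigma^{1-\theta})=Z_\theta\operatorname{Tr}(K\Sigma^\beta)\le2Z_\theta\operatorname{Tr}\big(K(W+\eta^2)^{\beta/2}\big).$$

Letting $\eta\to0$ completes the proof. ∎

*Proof of the upper bound in Theorem 1.* Take $I=\{i:c_i\ge1/2\}$, so that $W_{ii}=w_i$. Choose $\tilde w_i\in(0,1]$ with $\tilde w_i\ge w_i$, and put

$$b=\frac{2\gamma}{\nu-1},\qquad\beta=2(\gamma+b),\qquad n_i=\tilde w_i^{-b}.$$

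Condition (2) says that $\beta<1$. Split $\psi_i$ into a head $\psi_i^{\rm h}$, supported on $1+\hat n\le n_i$, and a tail $\psi_i^{\rm t}$.

If the head is nonzero, let $\chi$ be its normalisation and $\mu=\langle\chi|a|\chi\rangle$. On the truncated space, $\|a-\mu\|\le2\sqrt{n_i}$. The power series of $\|e^{\bar z(a-\mu)}\chi\|^2$ has no linear term. With $t=4\sqrt{n_i}|z|$, this gives

$$\|e^{\bar za}D(-\mu)\chi\|^2=\|e^{\bar z(a-\mu)}\chi\|^2\le e^t-t\le e^{t^2}.$$

So the head is a multiple, of modulus at most one, of a displaced state satisfying (A3) with $K_{ii}=16n_i$.

Expand the tail in coherent states $|z\rangle$. These are displaced vacua, and the vacuum also satisfies (A3). Cauchy–Schwarz with the weight $(n_i+|z|^2)^\nu$ gives

$$\left(\int\frac{d^2z}{\pi}|\langle z|\psi_i^{\rm t}\rangle|\right)^2\le\frac{n_i^{1-\nu}}{\nu-1}\sum_{k:\,1+k>n_i}|\langle k|\psi_i\rangle|^2\int_0^\infty(n_i+u)^\nu\frac{u^ke^{-u}}{k!}\,du.$$

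The last integral is at most $C(1+k)^\nu$. By (1), the coefficients of the tail have total absolute weight at most $Cn_i^{(1-\nu)/2}=C\tilde w_i^\gamma$.

The whole input is therefore a superposition of displaced product states satisfying (A3), with total absolute weight at most $\prod_i(1+C\tilde w_i^\gamma)$. Lemma 7 applies to each of them. By Jensen's inequality,

$$\operatorname{Tr}(KW^{\beta/2})\le\sum_iK_{ii}W_{ii}^{\beta/2}\le16\sum_i\tilde w_i^\gamma.$$

Hence $\log\|\Psi\|_*\le C\sum_i\tilde w_i^\gamma$ for the output $\Psi$. Letting $\tilde w_i\to w_i$ completes the proof. ∎

**Lemma 8.** *Under (5), the output satisfies $\log\|\Psi\|_*\le C\operatorname{rank}V_\times$ for any choice of $I$ and $J$. The constant depends only on $t_0$ and $B$.*

*Proof.* We have $\|a^j\psi_i\|^2\le\langle\hat n^j\rangle\le B\,j!\,t_0^{-j}$. Cauchy–Schwarz with weights $2^{-j}$ gives

$$\sum_j\frac{|z|^j}{j!}\|a^j\psi_i\|\le\sqrt{2B}\,e^{|z|^2/t_0}.$$

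Let $\mu=\langle a\rangle$, so that $|\mu|^2\le B/t_0$. The power series of $\|e^{\bar z(a-\mu)}\psi_i\|^2$ has constant term one and no linear term. The sum of the moduli of its terms is at most $2Be^{2|\mu||z|+2|z|^2/t_0}$.

The series is therefore at most $1+C|z|^2$ for $|z|\le1$, and at most $e^{C|z|^2}$ for $|z|\ge1$. The centred input thus satisfies (A3) with $K$ a constant multiple of the identity. Apply Lemma 7 with $\beta=1/2$, and use $W\le1$. ∎

## Appendix B: Lower bound on the entanglement

We use two published inequalities.

The first is the geometric Brascamp–Lieb inequality [20, 21]. Suppose real linear maps $B_i$ and weights $c_i>0$ satisfy $B_iB_i^T=1$ and $\sum_ic_iB_i^TB_i=1$. Then, for nonnegative integrable $F_i$,

$$\int\prod_iF_i(B_ix)^{c_i}\,dx\le\prod_i\Big(\int F_i\Big)^{c_i}.$$

The second is Lieb's ambiguity function inequality [22]. For a unit vector $\psi$, put

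$$\chi_\psi(z)=\langle\psi|D(z)|\psi\rangle,\qquad J_\psi(s)=s\int\frac{d^2z}{\pi}\,|\chi_\psi(z)|^{2s}.$$

Then $J_\psi(1)=1$. For $s>1$ we have $J_\psi(s)\le1$, with equality only for Gaussian $\psi$.

Our argument follows Ball's method for sections of cubes [20]. Entropic Brascamp–Lieb inequalities for bosonic systems were studied in Ref. [23].

Extend $V$ to a unitary whose additional inputs are vacua. Let $u_i$ be the part of column $i$ in $L$. Then $|u_i|^2=c_i$ and $\sum_iu_iu_i^\dagger=1$ on $\mathbb C^{|L|}$. The purity of $L$ is

$$e^{-S_2}=\int\frac{d^{2|L|}\xi}{\pi^{|L|}}\prod_i\big|\chi_{\psi_i}(\langle u_i,\xi\rangle)\big|^2.$$

Factors with $c_i=0$ equal one. For the others, take $B_i\xi=\langle u_i,\xi\rangle/\sqrt{c_i}$ and $F_i(z)=|\chi_{\psi_i}(\sqrt{c_i}\,z)|^{2/c_i}$. Since $\sum_ic_i=|L|$, the powers of $\pi$ match, and

$$e^{-S_2}\le\prod_iJ_{\psi_i}(1/c_i)^{c_i}.$$

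Define

$$g(\psi)=-\log\sup_{s\ge2}J_\psi(s).$$

Lieb's inequality gives $S_2\ge\sum_{c_i\le1/2}g(\psi_i)c_i$. The state is pure, so the same holds with $c_i$ replaced by $1-c_i$. Averaging the two bounds gives the left side of (3).

It remains to show that $g(\psi)>0$ for non-Gaussian $\psi$. The function $J_\psi$ is continuous and strictly below one on $[2,\infty)$, so only the limit $s\to\infty$ matters.

Finite energy gives $|\chi_\psi(z)|^2=1-Q(z)+o(|z|^2)$. Here $Q(z)$ is the variance of the quadrature that generates $D(z)$, a quadratic form on $\mathbb R^2$. The Robertson–Schrödinger relation gives $\det Q\ge1$, with equality only for Gaussian states.

Outside any neighbourhood of zero, $|\chi_\psi|$ is bounded away from one. This is because it is continuous and vanishes at infinity, and nontrivial displacements have no normalisable eigenvectors. As $|\chi_\psi|^2$ is integrable, Laplace's method gives $J_\psi(s)\to(\det Q)^{-1/2}<1$. ∎

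## Appendix C: Splitting ratios of random circuits

### 1. Upper bound

Consider a classical walker that leaves each gate by either port with probability $1/2$. At each loss event it enters the loss mode with the corresponding probability, and then stays there. Let $p_i$ be the probability that a walker from input $i$ ends in $R$.

Walkers describe the mean intensities [11, 12]. To control all cuts at once we need an exponential moment. The next lemma is an optical version of the correlation inequality for the symmetric exclusion process [24].

**Lemma 9.** *For every set $S$ of inputs and every $z\ge0$,*

$$\mathbb E\,(1+z)^{\sum_{i\in S}(1-c_i)}\le\prod_{i\in S}(1+zp_i).$$

*Proof.* Let $V_S$ consist of the columns in $S$. For positive weights $\omega_j$, the Cauchy–Binet formula gives

$$\Delta(V,\omega):=\det\big(V_S^\dagger\operatorname{diag}(\omega)V_S\big)=\sum_{|T|=|S|}|\det V_{T,S}|^2\prod_{j\in T}\omega_j.$$

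Apply a random gate to rows $j$ and $j'$. Minors containing both rows or neither keep their modulus. The other minors form pairs that are rotated by the gate, and in both ensembles this equalises the mean squared moduli within each pair.

Since $\omega_j\omega_{j'}\le((\omega_j+\omega_{j'})/2)^2$, the mean of $\Delta$ after the gate is at most its value before the gate, with both weights replaced by their average.

A loss of transmission $\eta$ from mode $j$ into a fresh mode $e$ is exactly equivalent to replacing $\omega_j$ by $\eta\omega_j+(1-\eta)\omega_e$. Swaps only relabel the modes.

Start with weights $1+z$ on $R$ and $1$ on $L$, and go backwards through the circuit. The weights follow the backward equation of the walker, so $\mathbb E\Delta\le\prod_{i\in S}(1+zp_i)$.

Finally, let $\sigma_k\in[0,1]$ be the singular values of the rows of $V_S$ in $R$. Then $\Delta=\prod_k(1+z\sigma_k^2)\ge(1+z)^{\sum_k\sigma_k^2}$, and $\sum_k\sigma_k^2=\sum_{i\in S}(1-c_i)$. ∎

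On the infinite chain, the centres of the gates visited by the walker form a simple random walk. The walker's displacement differs from that of this walk by at most one. Reflection at the ends of the chain and stopping at a loss do not increase the maximal displacement.

By (P) and the maximal Hoeffding inequality, an input to the left of site $j$ has

$$p_i\le2e^{-(x_i-1)^2/(2\ell)}. \tag{C1}$$

For $k\ge0$, let $S_k$ contain the inputs on the left with $2^k\sqrt\ell\le x_i-1<2^{k+1}\sqrt\ell$. Then $|S_k|\le2^{k+1}\sqrt\ell$. Choosing $1+z=e^{4^k/4}$ gives

$$\sum_{i\in S_k}zp_i\le2^{k+2}e^{-4^k/4}\sqrt\ell\le4\sqrt\ell.$$

By Lemma 9 and Markov's inequality, with probability at least $1-e^{-\lambda}$,

$$\sum_{i\in S_k}w_i\le4^{1-k}(4\sqrt\ell+\lambda).$$

Hölder's inequality then gives

$$\sum_{i\in S_k}w_i^\gamma\le|S_k|^{1-\gamma}\Big(\sum_{i\in S_k}w_i\Big)^\gamma\le C\,2^{-(3\gamma-1)k}(\sqrt\ell+\lambda).$$

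This is summable over $k$ because $\gamma>1/3$. Inputs on the right are treated in the same way, and at most $2\sqrt\ell+4$ inputs remain.

Take $\lambda=\log(2mMG/\delta)$ and a union bound over the nonempty sets $S_k$, the cuts and the times. Since $M$ and $G$ are polynomial in $m\ell$, this proves (6). ∎

### 2. Lower bound

We first work on the infinite lossless chain. For each cut put $Y=\sum_ic_i(1-c_i)$, which is at most $\sum_iw_i$.

Send a beam into one input $i$. At each gate, a fraction $b$ of the arriving intensity leaves by the left port. These fractions are independent and identically distributed, by invariance of the gate distribution. For Haar gates, $b$ is uniform on $[0,1]$. For real rotations the amplitudes remain real, and $b$ is the squared cosine of a uniform angle. The intensity is thus the law of a Beta random walk in a random environment [25].

Take two walkers that are independent given the environment, with final positions $X$ and $X'$. Then

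$$\mathbb E\sum_{\rm cuts}c_i(1-c_i)=\tfrac12\,\mathbb E|X-X'|.$$

Let $Z_t$ be half the signed distance between the gates they enter after $t$ layers, so that $Z_0=0$. The increments are conditionally symmetric and lie in $\{0,\pm1\}$. An increment is nonzero with probability $1/2$ if $Z_t\ne0$, and with probability $2\mathbb E[b(1-b)]\in\{1/3,1/4\}$ otherwise.

Hence $t/4\le\mathbb EZ_t^2\le t/2$. Also $\mathbb EZ_{t+1}^4\le\mathbb EZ_t^4+3\mathbb EZ_t^2+1/2$, which gives $\mathbb EZ_\ell^4\le\ell^2$. Since $|X-X'|\ge|Z_\ell|$, Hölder's inequality yields

$$\mathbb E|X-X'|\ge\frac{(\mathbb EZ_\ell^2)^{3/2}}{(\mathbb EZ_\ell^4)^{1/2}}\ge\frac{\sqrt\ell}{8}.$$

The ensemble is invariant under translation by two sites. The sum of $\mathbb EY$ over two adjacent cuts therefore equals the sum of $\mathbb E\sum_{\rm cuts}c_i(1-c_i)$ over two adjacent inputs. For cuts of at least one parity, it follows that $\mathbb EY\ge\sqrt\ell/16$.

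Minkowski's inequality and (C1) give

$$(\mathbb EY^2)^{1/2}\le\sum_i(\mathbb Ew_i)^{1/2}=O(\sqrt\ell).$$

By the Paley–Zygmund inequality, $Y\ge\sqrt\ell/32$ with probability bounded below by an absolute constant.

The variable $Y$ depends only on gates in the window of $4\ell$ sites centred on its cut. A chain of length $m\ge12\ell$ contains at least $m/(12\ell)$ disjoint windows of the required parity. Their values of $Y$ are independent and have the infinite-chain distribution. With probability $1-e^{-\Omega(m/\ell)}$, one of them satisfies $\sum_iw_i\ge\sqrt\ell/32$. ∎
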